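\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\refv}{\mathrm{Ref}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}

\title{Fresh Coins Suffice:\\ Near-Optimal Anonymous Pricing in Multi-Unit\\ Combinatorial Prophet Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller owns at least $k$ copies of each of $m$ items, and buyers with independent valuations arrive in an order that the seller does not know. The item pricings known to approach the optimal welfare on general instances either need $k$ to grow with $\log m$ or need to know which buyer is arriving. Huang~\cite{Hua26} recently showed that the standard anonymous schemes fall short for every $k$, even for unit-demand buyers: static prices guarantee exactly $1/2$, and prices that rise as copies are sold guarantee at most $2\sqrt2-2\approx0.828$.

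We show that anonymous pricing becomes asymptotically optimal, for any number of items, once the seller may toss fresh coins for each buyer. For unit-demand buyers with generic values, \emph{one static price per item} is enough. Each buyer sees every item, except that with probability $1/k$ she sees a random subset, drawn without regard to her identity or to earlier sales. In every arrival order this obtains $1-O(\sqrt{\log k/k})$ of the ex-ante optimum, which is the best rate for mechanisms that ignore earlier sales. We then turn to buyers who want several items. For all gross substitutes valuations we obtain $1-O(k^{-1/10})$, and for XOS buyers who want at most $d$ items we obtain $1-O((d/k)^{1/10})$. These two guarantees hold under any tie-breaking rule, and the price of an item depends only on the coins and on that item's own sales.
\end{abstract}

\section{Introduction}

Imagine a railway that sells seats on many trains through a website. A traveler compares the trains that suit her and books the one she likes best at the listed fares. The railway has a forecast of its demand, but it cannot tell one visitor from another, and it does not know whether the business travelers will book before or after the tourists. When one train fills up, its passengers spill over to other trains, which may fill up in turn. If every train has many seats, can simple fares allocate them almost perfectly?

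This is the question of anonymous pricing in a \emph{multi-unit combinatorial prophet inequality}. With one item and $k$ copies the answer is yes: a single static price obtains $1-O(\sqrt{\log k/k})$ of the optimal welfare~\cite{HKS07,CDL24}. With $m$ items, static prices still work when $k\gg\log m$, because then no item is likely to sell out~\cite{CDHKMS17,CDHW25,TW26}.

When the number of items is unrestricted, the known anonymous guarantees are constants. For fractionally subadditive (XOS) buyers, static prices obtain $1/2$~\cite{FGL15}. \emph{Supply-based} prices, which rise along a fixed schedule as an item's copies are sold, approach $1-1/e$~\cite{CDHW25}. Huang~\cite{Hua26} improved the latter to $e/(e+1)\approx0.731$ for unit-demand buyers. He also proved that, for every $k$, static pricing cannot beat $1/2$ and supply-based pricing cannot beat $2\sqrt2-2$. Both bounds hold for unit-demand buyers and randomized prices.

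The ratio does approach $1$ under the dynamic pricing of Chawla, Dang, Huang and Wang~\cite{CDHW25}. That mechanism computes new prices for each buyer from her distribution and from the inventory of all items, and Huang's bounds suggest that adaptivity of this kind is needed. We ask: \emph{can a seller who never learns who is buying approach the optimal welfare, however many items there are?}

\subsection{Our results}

The answer is yes for all gross substitutes valuations and for XOS buyers who want boundedly many items. Huang's lower bounds concern mechanisms that draw all their randomness before the first arrival. We draw fresh randomness for each buyer.

\paragraph{1. One static price per item suffices for unit-demand buyers.}
Our first mechanism, \emph{thinned static pricing}, fixes one price for each item. With probability $1-\theta$ an arriving buyer is shown every item in stock. With probability $\theta$ the seller draws $\sigma$ uniformly from $[0,1]$ and shows each item independently with probability $\sigma$. Every buyer is treated in the same way, and the seller remembers nothing except which items have sold out.

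\begin{inftheorem}[Theorem~\ref{thm:unit} and Proposition~\ref{prop:tight}]
For unit-demand buyers with generic values, thinned static pricing with $\theta=1/k$ obtains $1-6\sqrt{\ln k/k}$ of the ex-ante optimum in every arrival order, for any number of items. No mechanism that draws each buyer's prices independently from one fixed distribution has a better rate, even for a single item.
\end{inftheorem}

Thus a market with any number of items is, up to a constant factor in the loss, as easy as a market with one. Very little thinning is needed: the ratio tends to $1$ whenever $\ln(1/\theta)=o(k)$, whereas $\theta=0$ is static pricing. Genericity is also assumed in the positive results of~\cite{Hua26}. We can drop it by adding an arbitrarily small random amount to each offered price, so our guarantee applies to Huang's hard instances as well.

\paragraph{2. Local prices suffice for buyers who want several items.}
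Our second mechanism divides each item's stock among three channels and sends each buyer to a random channel. The price of an item depends on the coins and on how many copies of that item each channel has sold.

\begin{inftheorem}[Theorem~\ref{thm:multi}]
For gross substitutes buyers, this anonymous mechanism obtains $1-O(k^{-1/10})$ of the ex-ante optimum in every arrival order, for any number of items and any tie-breaking rule. If the market also contains XOS buyers who want at most $d$ items, it obtains $1-O((d/k)^{1/10})$.
\end{inftheorem}

For these classes, the best previous guarantee for anonymous pricing with unrestricted $m$ was $1-1/e$ in the limit~\cite{CDHW25}.

\paragraph{What we do not settle.}
We do not know whether anonymous pricing approaches $1$ for XOS buyers with unbounded bundles. We also leave open the exact ratio of supply-based pricing for unit-demand buyers. The second theorem is asymptotic: its exponent and constants are not optimized, and its parameters come from a fixed-point theorem, so we make no claim about running time.

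\subsection{Technical overview}

If no item ever sold out, the dual prices of the ex-ante linear program would be nearly optimal. When $m$ is huge, a tiny fraction of the items does sell out. The instances of~\cite{Hua26} turn this into a large effect. A crowd of buyers each ranks $T$ backup items above one main item, so the chance that a buyer reaches the main item is a $T$th power. A slight change in the fraction of missing backups then multiplies the demand for the main item by an enormous factor.

\paragraph{Thinning makes demand insensitive to stockouts.}
Hiding each item with a fixed probability still leaves a $T$th power. This is why we draw the visibility $\sigma$ at random. In a thinned offer, a buyer's $\ell$th choice is the best one she sees with probability
\[
 \int_0^1\sigma(1-\sigma)^{\ell-1}\,d\sigma=\frac1{\ell(\ell+1)}.
\]
Suppose each item is also out of stock independently with probability $\rho$. This only rescales $\sigma$ by $1-\rho$, so it raises the probability above by a factor of at most $(1-\rho)^{-2}$, \emph{for all $\ell$ at once}. Real stockouts are not independent, but a lemma of Huang~\cite{Hua26} lets us treat them as if they were. The dual prices of the thinned market therefore work.

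\paragraph{A probe channel supplies a clock.}
That lemma is specific to unit demand. A buyer who wants several items can help exhaust all of them, and losing one item can send her to several others. We use feedback instead. Suppose the seller knew how much of each item's planned demand had already arrived. He could then raise the price when sales run ahead of the plan and lower it when they fall behind, as in the exponential pricing of Ghuge, Singla and Wang~\cite{GSW25}. Our seller does not have this clock, so he estimates it. He sends a small fraction of the buyers to a \emph{probe} channel with prices close to the dual prices, and counts their purchases.

The probe channel has stockouts of its own, which could corrupt the estimate. Two devices prevent this. The channel holds far more stock than it expects to sell, so stockouts do not cascade. Its prices also carry a common random markup, so that few buyers are close to wanting a more expensive bundle.

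\paragraph{A clearance channel sells to the crowd.}
The random markup works only if demand at the bottom of its range is bounded. Enforcing this bound can leave copies unsold. Our calibration leaves copies unsold only where demand at slightly lower prices is plentiful. A third channel, visited by few buyers, sells these copies at a discount.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:unit} treats unit-demand buyers, and Section~\ref{sec:multi} treats buyers who want several items. Section~\ref{sec:related} reviews other related work. Appendix~\ref{app:deferred} contains two deferred proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Combinatorial auctions and the ex-ante optimum}

There are $m$ items and $n$ buyers. Item $j$ has $k_j$ copies; we write $K=(k_1,\dots,k_m)$ and $k=\min_jk_j$. A buyer takes at most one copy of each item. Her valuation $v_i:2^{[m]}\to\R_{\ge0}$ is monotone, with $v_i(\emptyset)=0$ and $\E[v_i([m])]<\infty$. Valuations are drawn independently from known distributions. For a vector $z$ and a set $S$ we write $z(S)=\sum_{j\in S}z_j$.

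The \emph{ex-ante optimum} $\opt$ is the supremum of $\sum_i\E[v_i(S_i)]$ over random bundles $S_i$ such that $\sum_i\Pr[j\in S_i]\le k_j$ for every $j$. It is at least the expected hindsight optimum. We assume $\opt>0$. Let
\[
 u(v,z)=\max_{S\subseteq[m]}\bigl(v(S)-z(S)\bigr),\qquad U(z)=\sum_i\E[u(v_i,z)].
\]
A bundle attaining the maximum is \emph{demanded} at $z$. Since $v_i(S_i)\le u(v_i,z)+z(S_i)$, we have
\begin{equation}\label{eq:dual}
 \opt\le U(z)+z\cdot K\qquad\text{for every }z\ge0.
\end{equation}

\subsection{Buyer valuations}

We use three classes of valuations.
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item \textbf{Unit demand.} There are values $v_j\ge0$ with $v(S)=\max_{j\in S}v_j$. A distribution over such valuations is \emph{generic} if, at every positive price vector, almost surely no item has utility exactly zero and no two items have the same positive utility.
\item \textbf{Gross substitutes}~\cite{KC82}. Whenever $z\le z'$ and $X$ is demanded at $z$, some bundle demanded at $z'$ contains every $j\in X$ with $z_j=z'_j$. Unit-demand, additive and weighted matroid rank valuations are examples.
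\item \textbf{XOS of width $d$.} An XOS valuation is a maximum of nonnegative additive functions. It has \emph{width $d$} if each of these functions has at most $d$ nonzero entries.
\end{itemize}
Let $\V_d$ be the class of valuations that are gross substitutes or XOS of width $d$. In particular, $\V_1$ is the class of gross substitutes valuations.

Gross substitutes valuations are XOS~\cite{LLN06}. So for every $v\in\V_d$ and bundle $X$ there is a \emph{supporting vector} $a\in\R_{\ge0}^X$ with $a(X)=v(X)$ and $a(T)\le v(T)$ for all $T\subseteq X$. We always take the lexicographically smallest one. If $X$ is demanded at $z$, then
\begin{equation}\label{eq:support}
 a_j\ge z_j\qquad\text{for every }j\in X,
\end{equation}
since otherwise dropping $j$ would increase the utility.

\subsection{Pricing mechanisms}

Each arriving buyer is offered a set of in-stock items with a price for each, and she buys a utility-maximizing bundle from that set. Ties may be broken in any way that does not depend on future randomness.

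A mechanism is \emph{anonymous} if its offers depend only on the instance, its coins and the earlier purchases. It knows neither the arrival order nor the identity of any current or past buyer. We use two restricted kinds of anonymous mechanism.

\paragraph{Memoryless pricing.}
Each buyer's offer is an independent draw from one fixed distribution, with the sold-out items removed.

\paragraph{Local pricing.}
Each item's stock is divided in advance among finitely many channels, and each buyer is sent to one of them at random. The price of item $j$ is a function of the coins tossed for this buyer and the number of copies of $j$ that each channel has sold.

\subsection{Performance metric}

As in~\cite{Hua26}, the adversary knows the instance and the mechanism, and fixes an order before the valuations and coins are drawn. We compare the expected welfare in that order with $\opt$. In the proofs, buyers are numbered by arrival. The mechanisms never use this numbering.

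\section{Static Prices for Unit-Demand Buyers}
\label{sec:unit}

\emph{Thinned static pricing} with prices $p\in\R_{>0}^m$ and rate $\theta$ is the following memoryless mechanism. For each buyer, draw a \emph{visibility} $\sigma$, equal to $1$ with probability $1-\theta$ and otherwise uniform on $[0,1]$. Mark each item as \emph{shown} independently with probability $\sigma$. Offer the shown items that are in stock at prices $p$.

\begin{theorem}\label{thm:unit}
Let $k\ge2$, $0<\theta\le1/k$ and $\eta=\sqrt{2\ln(k/\theta)/k}$. For unit-demand buyers with generic distributions, there are prices $p$ such that thinned static pricing with rate $\theta$ has expected welfare at least $(1-3\eta)\opt$ in every fixed order. The same bound holds for arbitrary unit-demand distributions and tie-breaking if each offered price is raised by an independent, arbitrarily small random amount.
\end{theorem}

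\subsection{Thinning and the welfare guarantee}

We may assume $\eta<1/3$. Then $k>36\ln k$, so $k>100$ and $\eta\ge2\sqrt{\ln k/k}\ge7/k$. Put $\rho=\theta/k=e^{-\eta^2k/2}$.

We control stockouts with the following special case of a lemma of Huang~\cite[Appendix~B.4]{Hua26}. For completeness, Appendix~\ref{app:stockout} reproduces his argument.

\begin{lemma}[Huang]\label{lem:stockout}
Let $0<\eta<1$ and $\rho=e^{-\eta^2k/2}$. Buyers arrive in a fixed order with independent random lists of distinct items, and each takes the first item on her list that is in stock. Give an appearance in position $\ell$ the weight $\rho^{\ell-1}$, and let $\Lambda_j$ be the expected total weight of item $j$. If $\Lambda_j\le(1-\eta)k_j$ for all $j$, then each item sells out with probability at most $\rho$.
\end{lemma}

Fix positive prices $p$. A buyer's \emph{ranking} consists of her items of positive utility, best first. Her \emph{list} is the part of the ranking that is shown to her. With generic values she almost surely buys the first in-stock item on her list, and nothing else. Let $L_j$ be the expected number of buyers whose list starts with $j$, and let $\Lambda_j$ be the weight of $j$ in these lists.

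Without thinning, $\Lambda_j$ can be arbitrarily larger than $L_j$. The next lemma shows that thinning makes them almost equal.

\begin{lemma}\label{lem:thin}
For all positive prices and every item $j$, we have $\Lambda_j\le(1+7/k)L_j$.
\end{lemma}

\begin{proof}
Suppose $j$ is in position $\ell$ of a buyer's ranking. She contributes $w_\ell$ to $L_j$ and $\widetilde w_\ell$ to $\Lambda_j$, where
\[
 w_\ell=\E\bigl[\sigma(1-\sigma)^{\ell-1}\bigr],\qquad
 \widetilde w_\ell=\E\bigl[\sigma(1-\sigma+\rho\sigma)^{\ell-1}\bigr].
\]
Indeed, each better item multiplies the weight of $j$ by $\rho$ if it is shown and by $1$ otherwise. We have $\widetilde w_1=w_1$. For $\ell\ge2$ we have $w_\ell=\theta/(\ell(\ell+1))$. Substituting $y=(1-\rho)\sigma$ gives
\[
 \widetilde w_\ell=(1-\theta)\rho^{\ell-1}+\frac{\theta}{(1-\rho)^2}\int_0^{1-\rho}y(1-y)^{\ell-1}\,dy
 \le\rho^{\ell-1}+\frac{w_\ell}{(1-\rho)^2}.
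\]
Since $\rho\le1/2$, the quantity $\ell(\ell+1)\rho^{\ell-1}$ is largest over $\ell\ge2$ at $\ell=2$, where it equals $6\rho$. Hence
\[
 \frac{\widetilde w_\ell}{w_\ell}\le\frac{6\rho}{\theta}+\frac1{(1-\rho)^2}\le\frac6k+1+3\rho\le1+\frac7k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
First assume that the distributions are generic.

\paragraph{The prices.}
Let $\Psi(p)$ be the buyers' total expected utility under thinning when stock is unlimited. A buyer's utility is $1$-Lipschitz in each price, and her best option is almost surely unique. By dominated convergence, $\Psi$ is differentiable on $\R_{>0}^m$ with $\partial\Psi/\partial p_j=-L_j$. Let $p_0=\opt/(k\sum_jk_j)$, and choose $p$ to minimize the convex function
\[
 \Psi(p)+(1-2\eta)\,p\cdot K\qquad\text{subject to }p_j\ge p_0\text{ for all }j.
\]
A minimizer exists because $\Psi$ is continuous and nonnegative. The first-order conditions give
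\begin{equation}\label{eq:foc}
 L_j\le(1-2\eta)k_j,\qquad\text{with equality if }p_j>p_0.
\end{equation}

\paragraph{Stockouts are rare.}
By Lemma~\ref{lem:thin}, $\Lambda_j\le(1+\eta)(1-2\eta)k_j\le(1-\eta)k_j$. Lemma~\ref{lem:stockout} shows that, in every fixed order, each item sells out with probability at most $\rho$.

\paragraph{Welfare.}
A buyer buys the first item on her list whenever it is in stock. The stock at her arrival is independent of her valuation and her coins. The expected welfare is therefore at least $1-\rho$ times the expected total value of these first items, which is $\Psi(p)+\sum_jp_jL_j$. We have $\Psi(p)\ge(1-\theta)U(p)$ and $\theta\le2\eta$. So \eqref{eq:foc} and \eqref{eq:dual} give
\[
 \Psi(p)+\sum_jp_jL_j\ge(1-2\eta)\bigl(U(p)+p\cdot K\bigr)-p_0\sum_jk_j\ge\Bigl(1-2\eta-\frac1k\Bigr)\opt.
\]
Thus the expected welfare is at least $(1-2\eta-2/k)\opt$.

\paragraph{Arbitrary distributions.}
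Offer item $j$ to buyer $i$ at $p_j+\xi_{ij}$, where the $\xi_{ij}$ are independent and uniform on $[0,\xi]$ for any fixed $0<\xi\le p_0$. She behaves like a buyer with the generic values $v'_{ij}=\max\{0,v_{ij}-\xi_{ij}\}$ who faces prices $p$. The ex-ante optimum for $v'$ is at least $\opt-\xi\sum_jk_j\ge(1-1/k)\opt$, and true values are at least the modified ones. Choosing $p$ for $v'$ gives welfare at least $(1-2\eta-3/k)\opt\ge(1-3\eta)\opt$.
\end{proof}

\subsection{The rate is tight for memoryless pricing}

The usual lower bound for a static threshold on one item (see~\cite{CDL24,JMZ23}) applies to every memoryless mechanism. We include the short argument.

\begin{proposition}\label{prop:tight}
For every $k\ge2$ there is a generic instance with one item and $k$ copies on which every memoryless mechanism obtains at most $(1-x)/(1-1/k)$ of the expected hindsight optimum, where $x=\frac18\sqrt{\ln k/k}$.
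\end{proposition}

\begin{proof}
First come $2k$ buyers with values uniform on $[1-1/k,1]$. The last buyer has value uniform on $[k^2-1,k^2]$ with probability $1/k$, and zero otherwise. The expected hindsight optimum is at least $(k-1)+(k^2-2)/k\ge2k-2$.

Each of the first $2k$ buyers is willing to buy independently with the same probability $\alpha$. If $N$ of them are willing, the welfare is at most $\E[\min\{N,k\}]+k\Pr[N<k]$. For $\alpha\le1/2-x$, this is at most $2k(1-x)$.

Otherwise $\Pr[N\ge k]\ge P$, where $P$ is the same probability for $\alpha=1/2-x$. The relative entropy of $2k$ fair coins with respect to coins of bias $1/2-x$ is $-k\ln(1-4x^2)\le8kx^2$. Under fair coins, $N\ge k$ has probability at least $1/2$. The data processing inequality gives $\frac12\ln(1/P)-\ln2\le8kx^2$, so $P\ge k^{-1/4}/4\ge2x$. Again the welfare is at most $2k(1-x)$.
\end{proof}

\section{Local Prices for Multi-Item Demand}
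\label{sec:multi}

\begin{theorem}\label{thm:multi}
Suppose all valuations lie in $\V_d$, and let $\eps=(32d/k)^{1/10}$. There is a local pricing mechanism with three channels whose expected welfare is at least $(1-45\eps)\opt$ in every fixed order, under every tie-breaking rule.
\end{theorem}

We may assume $\eps\le1/45$. Throughout this section,
\[
 s=\eps^6,\qquad\delta=\frac{s\eps}{8d},\qquad\mu=1-\eps-\delta,\qquad\lambda_j=\frac2{\eps^2k_j}.
\]
Since $k=32d/\eps^{10}$, we have
\begin{equation}\label{eq:params}
 \frac{\lambda_j}{\delta}\le\frac\eps2,\qquad\frac4{\delta\eps^2k}\le\eps,\qquad\eps^3k\ge8.
\end{equation}

Beyond the XOS property, we use only one fact about $\V_d$: removing an item disturbs a limited part of a buyer's demand. For a demanded bundle $X$ and $j\in X$, let $N(j)=\{j\}$ if the valuation is gross substitutes, and $N(j)=X$ otherwise.

\begin{lemma}\label{lem:local}
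Let $v\in\V_d$, and let $z$ be positive prices at which all bundles have distinct utilities. Let $X$ be the demanded bundle, with supporting vector $a$. For $Z\subseteq[m]$, let $Y$ be the best bundle disjoint from $Z$. Then
\[
 X\setminus Y\subseteq\bigcup_{j\in X\cap Z}N(j),\qquad\sum_{j\in X}a(N(j))\le d\,v(X).
\]
\end{lemma}

\begin{proof}
For gross substitutes, raising the prices on $Z$ above $v([m])$ shows that $X\setminus Z\subseteq Y$, and the sum equals $v(X)$. For width $d$, we have $Y=X$ unless $X$ meets $Z$. Also $|X|\le d$, because the prices are positive.
\end{proof}

\subsection{The mechanism}

\paragraph{Reference demand.}
The mechanism uses \emph{base prices} $c\in\R_{\ge0}^m$ and \emph{weights} $b\in\R_{>0}^m$. For buyer $i$, draw $t_i,\xi_{i1},\dots,\xi_{im}$ independently and uniformly from $[0,\eps^2]$. Define her \emph{floor prices} $f_i$ and \emph{probe prices} $z_i$ by
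\[
 f_{ij}=c_j+\xi_{ij}b_j,\qquad z_{ij}=f_{ij}+(s+t_i)b_j.
\]
The markup $t_i$ is common to all items. The $\xi_{ij}$ break ties: almost surely, all bundles have distinct utilities at $f_i$ and at $z_i$.

Let $F_i$ and $X_i$ be her demanded bundles at $f_i$ and $z_i$, ignoring stock. Let $a_i$ be the supporting vector of $X_i$, and let $N_i(j)$ be the sets defined above for $X_i$. Put
\begin{align*}
 C_j&=\sum_i\Pr[j\in X_i],& V_j&=\sum_i\E\bigl[\one\{j\in X_i\}\,a_{ij}\bigr],\\
 D_j&=\sum_i\Pr[j\in F_i],& M_j&=\sum_i\E\bigl[\one\{j\in X_i\}\,a_i(N_i(j))\bigr].
\end{align*}
Thus $C_j$ is the planned demand for $j$, $V_j$ is its share of the planned welfare, and $M_j$ is the value put at risk if $j$ goes missing. The planned welfare is $\refv=\sum_i\E[v_i(X_i)]=\sum_jV_j$. Let $B=b\cdot K$. None of these quantities depends on the order.

\begin{lemma}\label{lem:calibrate}
There are $c$ and $b$ such that:
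\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=3pt]
\item $C_j+\eps^2D_j\le(1-4\eps)k_j$ for every $j$, with equality if $c_j>0$.
\item $V_j\le b_jk_j$ and $M_j\le d\,b_jk_j$ for every $j$, and $B\le3\opt$.
\item $\refv\le\opt$, $\ \eps^2c\cdot D\le\opt$, and $c\cdot K\le2.2\,\opt$.
\item $\refv+\eps^2c\cdot D\ge(1-9\eps)\opt$.
\end{enumerate}
\end{lemma}

The proof, in Appendix~\ref{app:calibrate}, applies Brouwer's theorem. Fix such $c$ and $b$. Part~(i) bounds the demand at the floor prices:
\begin{equation}\label{eq:floor}
 b\cdot D\le B/\eps^2.
\end{equation}

\paragraph{The three channels.}
Each buyer is sent independently to one of the following channels. A channel offers the items of which it still has a copy.
\begin{itemize}[leftmargin=*,itemsep=3pt]
\item \emph{Clearance (probability $\eps$).} This channel holds $q_j=\lfloor\eps^2D_j\rfloor$ copies of $j$ and charges $(1-\eps)f_{ij}$.
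\item \emph{Probe (probability $\delta$).} This channel holds $\lceil\eps k_j\rceil$ copies of $j$ and charges $z_{ij}$.
\item \emph{Main (probability $\mu$).} This channel holds the remaining $R_j$ copies. The price of $j$ starts at $b_j$. Each main sale of $j$ multiplies it by $1+\lambda_j$, and each probe sale of $j$ multiplies it by $1-\lambda_j\mu/\delta$.
\end{itemize}
This is a local mechanism. By Lemma~\ref{lem:calibrate}(i),
\begin{equation}\label{eq:stock}
 R_j\ge C_j+3\eps k_j-1.
\end{equation}

For the analysis, we consider what each buyer would buy in each channel. Her channel is independent of the history, her valuation and $(t_i,\xi_i)$. We show that the two terms in Lemma~\ref{lem:calibrate}(iv) are nearly earned by the main and clearance channels, respectively.

\subsection{The clearance channel}

The clearance channel sees $1/\eps$ times the traffic that it would need to sell its stock at the floor prices. The discount converts this excess traffic into sales.

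\begin{lemma}\label{lem:clear}
The expected welfare of the clearance channel is at least $\eps^2c\cdot D-10\eps\opt$.
\end{lemma}

\begin{proof}
Let $\beta_j$ be the probability that the channel has a copy of $j$ left at the end. Let $G_i$ be the set of items it has in stock when buyer $i$ arrives, and let $T_i$ be what she would buy there. She could buy $F_i\cap G_i$. By \eqref{eq:support}, this gives
\[
 v_i(T_i)-(1-\eps)f_i(T_i)\ge\eps f_i(F_i\cap G_i)\ge\eps\,c(F_i\cap G_i).
\]
Also $v_i(T_i)-f_i(T_i)\le u(v_i,f_i)$. Subtracting yields
\[
 \eps f_i(T_i)\ge\eps\,c(F_i\cap G_i)-u(v_i,f_i).
\]
Take expectations and sum over $i$. Each buyer enters the channel with probability $\eps$, so the left side becomes the expected total floor price of the copies sold. This is at most $(c+\eps^2b)\cdot q\le\opt+\eps^2B$. On the right, $G_i$ is independent of $F_i$ and contains $j$ with probability at least $\beta_j$. Hence
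\[
 \eps\sum_jc_jD_j\beta_j\le\opt+\eps^2B+\sum_i\E[u(v_i,f_i)].
\]
Since $z_i\le f_i+2\eps^2b$, we have $u(v_i,f_i)\le u(v_i,z_i)+2\eps^2b(F_i)$. By \eqref{eq:floor}, the last sum is at most $\refv+2B$. Using $B\le3\opt$, we obtain
\[
 \eps^2\sum_jc_jD_j\beta_j\le8.1\,\eps\opt.
\]
Welfare is at least revenue, and the expected revenue is at least
\[
 (1-\eps)\sum_jc_jq_j(1-\beta_j)\ge\eps^2c\cdot D-\sum_jc_j-\eps^2\sum_jc_jD_j\beta_j-\eps\opt.
\]
Finally, $\sum_jc_j\le2.2\,\opt/k\le0.9\,\eps\opt$.
\end{proof}

\subsection{The probe channel}

Let $Z_i$ be the set of items whose probe stock is exhausted when buyer $i$ arrives. In the probe channel she would buy $Y_i$, her best bundle at $z_i$ that is disjoint from $Z_i$. Say that item $j$ \emph{overheats} when its probe sales exceed $\delta(C_j+\eps k_j)$.

\begin{lemma}\label{lem:probe}
In every fixed order,
\[
 \sum_i\E\bigl[a_i(X_i\setminus Y_i)\bigr]\le\eps B,\qquad\sum_jb_jk_j\Pr[j\text{ overheats}]\le7\eps B.
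\]
\end{lemma}

\begin{proof}
Let $\pi_j$ be the probability that the probe stock of $j$ is eventually exhausted. We bound the weighted stockouts and the weighted extra demand,
\[
 \Pi=\sum_j\pi_jb_jk_j\qquad\text{and}\qquad\Delta=\sum_i\E\bigl[b(Y_i\setminus X_i)\bigr],
\]
in terms of each other. Both are finite. Since $Z_i$ is independent of $(v_i,t_i,\xi_i)$, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:lost}
 \sum_i\E\bigl[a_i(X_i\setminus Y_i)\bigr]\le\sum_j\pi_jM_j\le d\,\Pi.
\end{equation}

\paragraph{Extra demand requires stockouts.}
Fix a buyer and her $\xi_i$, and drop the index $i$. For $\tau\ge0$, let $g(\tau)$ be the $b$-weight of a bundle demanded at $f+\tau b$. Comparing the utilities of two such bundles at both price vectors shows that $g$ is nonincreasing. Almost surely $g(0)=b(F)$ and $g(t+s)=b(X)$.

Let $X^-$ be the bundle demanded at $z-sb=f+tb$, so that $b(X^-)=g(t)$. Then
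\[
 v(Y)-z(Y)+s\,b(Y)\le v(X^-)-z(X^-)+s\,b(X^-)\le u(v,z)+s\,g(t).
\]
The buyer could have bought $X\setminus Z$, and $X\cap Z\subseteq X\setminus Y$. So $v(Y)-z(Y)\ge u(v,z)-a(X\setminus Y)$. Together these give
\[
 b(Y)\le g(t)+a(X\setminus Y)/s.
\]
By \eqref{eq:support}, $a_j\ge z_j\ge sb_j$ for $j\in X$, so $b(X\setminus Y)\le a(X\setminus Y)/s$. Therefore
\[
 b(Y\setminus X)=b(Y)-b(X)+b(X\setminus Y)\le g(t)-g(t+s)+\frac2s\,a(X\setminus Y).
\]
Because $t$ is uniform on $[0,\eps^2]$, the first difference telescopes:
\[
 \E_t[g(t)-g(t+s)]\le\frac1{\eps^2}\int_0^sg(\tau)\,d\tau\le\eps^4\,b(F).
\]
Summing over buyers and using \eqref{eq:floor} and \eqref{eq:lost},
\begin{equation}\label{eq:extra}
 \Delta\le\eps^2B+\frac{2d}s\,\Pi.
\end{equation}

\paragraph{Stockouts require extra demand.}
Among the buyers sent to the probe channel, let $P_j$ count those with $j\in X_i$, and let $E_j$ count those with $j\in Y_i\setminus X_i$. The probe sales of $j$ are at most $P_j+E_j$, and $\sum_jb_j\E[E_j]=\delta\Delta$. The count $P_j$ is a sum of independent indicators with mean $\delta C_j\le\delta k_j\le\eps k_j/4$, and its variance is at most $\delta k_j$.

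A stockout requires $P_j\ge\eps k_j/2$ or $E_j\ge\eps k_j/2$. Apply Chebyshev's inequality to the first event and Markov's inequality to the second:
\[
 \pi_j\le\frac{16\delta}{\eps^2k_j}+\frac{2\E[E_j]}{\eps k_j}.
\]
Multiply by $b_jk_j$ and sum. Since $(2d/s)\delta=\eps/4$, we get
\begin{equation}\label{eq:out}
 \frac{2d}s\,\Pi\le\frac{4B}{\eps k}+\frac\Delta2\le\frac{\eps^2B+\Delta}2,
\end{equation}
where the last step uses \eqref{eq:params}.

\paragraph{Combining the bounds.}
Inequalities \eqref{eq:extra} and \eqref{eq:out} give $\Delta\le3\eps^2B$, and then $d\,\Pi\le s\eps^2B\le\eps B$. With \eqref{eq:lost}, this proves the first claim.

Overheating requires $P_j-\delta C_j>\delta\eps k_j/2$ or $E_j>\delta\eps k_j/2$. The same two inequalities give
\[
 \sum_jb_jk_j\Pr[j\text{ overheats}]\le\frac{4B}{\delta\eps^2k}+\frac{2\Delta}\eps\le7\eps B.\qedhere
\]
\end{proof}

\subsection{The main channel}

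The main price of an item rises when main sales outrun the probe's estimate of planned demand. If the item sells out without overheating, the price has risen so far that the item pays for its entire share of the welfare. The argument adapts the exponential pricing of~\cite{GSW25}, with probe sales in place of a known consumption schedule. We account for each item separately, which avoids any dependence on $m$.

\begin{lemma}\label{lem:main}
The expected welfare of the main channel is at least $\refv-26\eps\opt$.
\end{lemma}

\begin{proof}
Call an item \emph{active} until it overheats or its main stock is exhausted, whichever happens first. Let $H_j$ be the event that $j$ stops being active because its main stock is exhausted. When buyer $i$ arrives, let $A_i$ be the set of active items, $p_i$ the vector of main prices, and $S_i$ the bundle she would buy in the main channel.

She could buy $X_i\cap Y_i\cap A_i$, so
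\[
 v_i(S_i)-p_i(S_i)\ge a_i(X_i\cap Y_i\cap A_i)-p_i(Y_i\cap A_i).
\]
As prices are nonnegative, it follows that
\begin{equation}\label{eq:step}
 v_i(S_i)\ge a_i(X_i\cap Y_i\cap A_i)+\sum_{j\in A_i}p_{ij}\bigl(\one\{j\in S_i\}-\one\{j\in Y_i\}\bigr).
\end{equation}
The channel's expected welfare is $\mu\sum_i\E[v_i(S_i)]$. We bound the two terms of \eqref{eq:step} separately.

\paragraph{The value term.}
The set $A_i$ is independent of $(v_i,t_i,\xi_i)$. An item is ever inactive only if $H_j$ occurs or it overheats. By Lemma~\ref{lem:probe} and $V_j\le b_jk_j$,
\begin{equation}\label{eq:value}
 \sum_i\E\bigl[a_i(X_i\cap Y_i\cap A_i)\bigr]\ge\refv-8\eps B-\sum_jV_j\Pr[H_j].
\end{equation}

\paragraph{The price term.}
Averaging over buyer $i$'s channel, the expected change in the main price of $j$ is exactly
\[
 \mu\lambda_jp_{ij}\bigl(\one\{j\in S_i\}-\one\{j\in Y_i\}\bigr).
\]
Let $p_j^*$ be the main price of $j$ just after the last buyer $i$ with $j\in A_i$. Summing these changes gives
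\begin{equation}\label{eq:telescope}
 \mu\sum_i\E\Bigl[\one\{j\in A_i\}\,p_{ij}\bigl(\one\{j\in S_i\}-\one\{j\in Y_i\}\bigr)\Bigr]=\frac{\E[p_j^*]-b_j}{\lambda_j}.
\end{equation}

On $H_j$, the price $p_j^*$ reflects $R_j$ main sales and at most $\delta(C_j+\eps k_j)$ probe sales. For $0\le y\le1/2$, we have $\ln(1+y)\ge y(1-y)$ and $\ln(1-y)\ge-y(1+y)$. Since $\mu\le1$, and both $R_j$ and $C_j+\eps k_j$ are at most $k_j$,
\begin{align*}
 \ln\frac{p_j^*}{b_j}
 &\ge\lambda_j\Bigl[R_j(1-\lambda_j)-(C_j+\eps k_j)\Bigl(1+\frac{\lambda_j}\delta\Bigr)\Bigr]\\
 &\ge\lambda_j\Bigl[R_j-C_j-\eps k_j-k_j\Bigl(\lambda_j+\frac{\lambda_j}\delta\Bigr)\Bigr]
 \ge\lambda_j\eps k_j=\frac2\eps.
\end{align*}
The last inequality uses \eqref{eq:stock}, together with $\lambda_j\le\eps/4$, $\lambda_j/\delta\le\eps/2$ and $1\le\eps k_j/4$. As $e^{2/\eps}\ge2/\eps^2$, on $H_j$ we have $p_j^*/\lambda_j\ge b_jk_j\ge V_j$. So the right side of \eqref{eq:telescope} is at least $V_j\Pr[H_j]-\eps^2b_jk_j/2$.

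\paragraph{Welfare.}
Add $\mu$ times \eqref{eq:value} to the sum of \eqref{eq:telescope} over all items. The terms involving $\Pr[H_j]$ have a nonnegative total. The expected welfare is therefore at least
\[
 \mu\,\refv-8\eps B-\frac{\eps^2B}2\ge\refv-26\eps\opt,
\]
where we used $1-\mu=\eps+\delta$, $\refv\le\opt$ and $B\le3\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The probe channel contributes nonnegative welfare. By Lemmas~\ref{lem:clear} and~\ref{lem:main}, the other two channels contribute at least $\refv+\eps^2c\cdot D-36\eps\opt$. By Lemma~\ref{lem:calibrate}(iv), this is at least $(1-45\eps)\opt$.
\end{proof}

\section{Further Related Work}
\label{sec:related}

\paragraph{Static prices with large supply.}
Chawla et al.~\cite{CDHKMS17} obtain near-optimal static prices for a restricted class of interval demands. Teng and Wang~\cite{TW26} learn anonymous prices when capacities are large relative to the size of the market. Huang~\cite{Hua26} introduced rank-weighted loads to protect reserved copies, and Section~\ref{sec:unit} rests on his lemma. Our addition is the random visibility, which makes the rank-weighted load nearly equal to the actual demand.

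\paragraph{Prices that track consumption.}
Ghuge, Singla and Wang~\cite{GSW25} price each resource exponentially in the gap between its actual and expected consumption, following earlier multiplicative-weights algorithms such as~\cite{DJSW19}. They allow general valuations. They need capacities that grow logarithmically in $m$, and an estimate of the expected consumption of every prefix of the arrival order. Section~\ref{sec:multi} removes both requirements for the class $\V_d$.

\paragraph{Prices as coordination devices.}
Hsu et al.~\cite{HMRRV16} bound the over-demand at Walrasian prices under genericity assumptions. Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF16} obtain optimal welfare for unit-demand buyers with known values, using dynamic prices that depend on which buyers remain.

\paragraph{Randomized offers.}
Randomizing offers across customers is common in revenue management. Examples include random prices for one resource under adversarial demand~\cite{MST18}, and assortments chosen according to the customer's type~\cite{GLTW15}. When the seller observes types, he can use withholding to steer each buyer toward her planned item. Our mechanisms have no such information.

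\section{AI Disclosure}

This paper was written by an AI system, starting from~\cite{Hua26}. Its proofs have not been independently verified.

\appendix

\section{Deferred Proofs}
\label{app:deferred}

\subsection{Proof of Lemma~\ref{lem:stockout}}
\label{app:stockout}

\begin{proof}
The argument is from~\cite{Hua26}. For a set $S$ of items, let $Q_i(S)$ count the copies from $S$ sold to the first $i$ buyers, and let $W_i(S)$ be the expected weight of $S$ in their lists. Put $\zeta=e^\eta-1$. Since $(1-\eta)e^\eta\le1-\eta^2/2$, every item satisfies
\begin{equation}\label{eq:mgf}
 \zeta W_i(\{j\})-\eta k_j\le\bigl((1-\eta)e^\eta-1\bigr)k_j\le\ln\rho.
\end{equation}

We show by induction on $i$ that $\E[e^{\eta Q_i(S)}]\le e^{\zeta W_i(S)}$ for all $S$. This is clear for $i=0$. Condition on buyer $i$'s list. If it misses $S$, she buys nothing from $S$. Otherwise let $T$ be the items that precede its first member of $S$. She can buy from $S$ only if $Q_{i-1}(T)=K(T)$. The induction hypothesis for $S\cup T$ and \eqref{eq:mgf} give
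\[
 \E\bigl[e^{\eta Q_{i-1}(S)}\one\{i\text{ buys from }S\}\bigm|\text{list}\bigr]
 \le e^{-\eta K(T)}\,\E\bigl[e^{\eta Q_{i-1}(S\cup T)}\bigr]
 \le e^{\zeta W_{i-1}(S)}\rho^{|T|}.
\]
The factor $\rho^{|T|}$ is at most the weight of $S$ in her list. Averaging over the list,
\[
 \E\bigl[e^{\eta Q_i(S)}\bigr]\le e^{\zeta W_{i-1}(S)}\bigl(1+\zeta(W_i(S)-W_{i-1}(S))\bigr)\le e^{\zeta W_i(S)}.
\]
Markov's inequality with $S=\{j\}$ and \eqref{eq:mgf} now give $\Pr[Q_n(\{j\})=k_j]\le\rho$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:calibrate}}
\label{app:calibrate}

\begin{proof}
Let $W=\sum_i\E[v_i([m])]$ and $b_0=\opt/\sum_jk_j$. We consider $(c,b)$ in the box $[0,4W]^m\times[b_0,b_0+2W]^m$.

\paragraph{The fixed point.}
At any point of the box, the bundles $X_i$ and $F_i$ are almost surely the unique demanded bundles, and so are almost surely unchanged in a neighborhood of that point. By dominated convergence, $C_j,D_j,V_j,M_j$ are continuous in $(c,b)$. Also $V_j\le M_j\le W$. Define a continuous map of the box to itself by
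\[
 c_j\mapsto\min\Bigl\{4W,\ \max\bigl\{0,\ c_j+C_j+\eps^2D_j-(1-4\eps)k_j\bigr\}\Bigr\},\qquad
 b_j\mapsto b_0+\frac{V_j+M_j/d}{k_j}.
\]
By Brouwer's theorem it has a fixed point, which we take as $(c,b)$.

A buyer never pays more than her value, so $c_jC_j\le W$ and $c_jD_j\le W$. If $c_j=4W$, then $C_j+\eps^2D_j\le1/2<(1-4\eps)k_j$, and the map would decrease $c_j$. Hence $c_j<4W$, and the fixed-point equation for $c_j$ gives~(i).

\paragraph{The upper bounds.}
By~(i), giving each buyer $X_i$ is ex-ante feasible. So is giving each buyer $F_i$ with probability $\eps^2$. Therefore $c\cdot C\le\refv\le\opt$ and $\eps^2c\cdot D\le\opt$. The equality case of~(i) gives
\[
 (1-4\eps)\,c\cdot K=c\cdot C+\eps^2c\cdot D\le2\opt.
\]
Since $\eps\le1/45$, this proves~(iii).

The first two inequalities in~(ii) follow from the equation for $b_j$. Lemma~\ref{lem:local} gives $\sum_jM_j\le d\,\refv$, so $B\le\opt+2\,\refv\le3\opt$.

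\paragraph{The planned welfare.}
All the $z_i$ have the same distribution, and $c\le z_i\le c+3\eps^2b$. By \eqref{eq:dual},
\[
 \refv=\sum_i\E\bigl[u(v_i,z_i)+z_i(X_i)\bigr]\ge\E[U(z_1)]+c\cdot C\ge\opt-c\cdot K-3\eps^2B+c\cdot C.
\]
Add $\eps^2c\cdot D$ to both sides and use the equality case of~(i) again:
\[
 \refv+\eps^2c\cdot D\ge\opt-4\eps\,c\cdot K-3\eps^2B\ge\bigl(1-8.8\eps-9\eps^2\bigr)\opt\ge(1-9\eps)\opt.
\]
This proves~(iv).
\end{proof}

\end{document}
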